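\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Sph{{\mathbb S^2}}
\newcommand\Id{{\mathbb I}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cO{{\mathcal O}}
\newcommand\cT{{\mathcal T}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fs{{\mathfrak s}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title[The DDA for particles of arbitrary size]{Error Analysis of the Discrete Dipole Approximation\\ for Particles of Arbitrary Size}
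\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{discrete dipole approximation, volume integral equation, high frequency, pollution effect, trapping}
\subjclass[2020]{65R20, 78M99, 78A45, 35P25}

\begin{document}

\begin{abstract}
The discrete dipole approximation (DDA) is commonly run with a fixed number of dipoles per wavelength, whatever the size of the particle. We examine how far this rule is justified. For a homogeneous particle with Lipschitz boundary, we estimate the error of the scattering matrix, measured as a cross section and averaged over the wave numbers between $X$ and $2X$. The constants depend neither on $X$ nor on the mesh width $h$, and nothing is assumed about trapped rays or the norm of the solution operator.

For transparent particles with permittivity in the static stability region of Costabel, Dauge and Nedaiasl, the error is $O(Xh+X^3h^2)$. For a ball the second term is attained. Thus the classical DDA suffers from pollution, and no constant second order correction of the polarizability removes it. For absorbing particles the error is $O((Xh)^s)$ with some $s>0$. A smoothly filtered DDA with the same Toeplitz structure has error $O(Xh)$ for every positive permittivity. In these last two cases a fixed number of dipoles per wavelength suffices for particles of every size.
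\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

For more than fifty years, the Discrete Dipole Approximation (DDA) of Purcell and Pennypacker \cite{PP} has served to compute the scattering of light by particles of irregular shape, see the reviews \cite{DF,YH}. It replaces the particle by point dipoles on a cubic grid. The customary choice of the mesh width $h$ is about a tenth of the wavelength in the material, regardless of the size of the particle. This rule rests on numerical experience, which extends to particles much larger than the wavelength \cite{YMH2}. We know of no theorem that supports or refutes it.

In the paper \cite{YMH1}, the consistency error is estimated at a fixed frequency, and the stability of the linear systems is left open. In \cite{CDN}, Costabel, Dauge and Nedaiasl settle the stability at frequency zero. They describe it by the symbol of a Toeplitz matrix and find that it fails for some positive permittivities. They also announce stability results for non-zero frequency, which we have not seen. Convergence for a one-dimensional model is proved in \cite{Co}. These works do not address the dependence of the error on the size of the particle.

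In the paper \cite{DG}, see also \cite{GD}, the dispersion relation of an infinite lattice of dipoles is computed. At wave number $k$ it has a relative error of order $(kh)^2$. For finite elements, such an error is known to accumulate over many wavelengths. This is the pollution effect \cite{BS}. Sharp frequency-explicit estimates now exist for edge elements \cite{CGS} and for boundary integral methods for the Helmholtz equation \cite{GRS}. They concern smooth boundaries that are resolved by the discretization, and their mesh conditions involve the norm of the solution operator.

Both features are obstacles in the case of the DDA. The grid represents the boundary by a staircase, and many particles of interest have edges. Moreover, even a glass ball traps light by total internal reflection, and then the solution operator grows faster than any power of $k$ along a sequence of frequencies (see \cite{PV} for the scalar problem). Discarding a small set of frequencies restores a polynomial bound \cite{LSW}, but with a high power of $k$.

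We therefore estimate the error in the form in which it matters in many applications: in the far field, averaged over orientations and over sizes. It turns out that this requires no uniform stability estimate. We obtain bounds that hold for every Lipschitz shape and every size, and we show that the resulting mesh condition is sharp.

\subsection{The Discrete Dipole Approximation}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain with boundary $\Gamma$ and constant permittivity $\epsilon\ne1$, $\Im\epsilon\ge0$. Put
\[
\Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad K_k=-(\nabla\nabla^\top+k^2\Id)\Phi_k,\qquad \lambda=\frac1{1-\epsilon}-\frac13 ,
\]
so that $\Im\lambda\ge0$. The scattering problem for the electric field $E$ is equivalent to the following equation for $u=(1-\epsilon)E$, see \cite{Ki} and \cite[\S1.2]{CDN}:
\begin{equation}\label{E:VIE}
\lambda u-Au=E^{\rm inc}\ \text{ in }\Omega,\qquad Au(x)={\rm p.v.}\!\int_\Omega K_k(x-y)u(y)\,dy .
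\end{equation}
For $\Im k>0$ and for $k=0$, the principal value kernel has the Fourier transform
\[
a_k(\xi)=\frac{\xi\xi^\top-k^2\Id}{|\xi|^2-k^2}-\frac13\Id .
\]
Let $x_m=x_0+hm$, $m\in\Z^3$, be a grid with arbitrary origin, and let $\omega=\{m\mid x_m\in\Omega\}$. With $\kappa=kh$, we consider linear systems
\begin{equation}\label{E:DDA}
\lambda v_m-\sum_{n\in\omega}t_{m-n}(\kappa)\,v_n=E^{\rm inc}(x_m)\qquad(m\in\omega),
\end{equation}
abbreviated as $(\lambda-A_h)v=E^{\rm inc}$, for two choices of the coefficients.

The \emph{classical DDA} is given by
\[
t_m(\kappa)=K_\kappa(m)=h^3K_k(hm)\quad(m\neq0),\qquad t_0(\kappa)=\kappa^2M-\frac{i\kappa^3}{6\pi}\Id ,
\]
with a fixed real symmetric matrix $M$. For $M=0$ this is the Clausius--Mossotti polarizability with Draine's radiative correction \cite{Dr}. The matrix $M$ allows for second order corrections like those of \cite{DG}, provided they do not depend on the incident wave.

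For the \emph{filtered DDA}, fix a smooth radial function $0\le\Psi\le1$ with $\Psi(\tau)=1$ for $|\tau|\le1$ and $\Psi(\tau)=0$ for $|\tau|\ge3$. Let $K^\Psi_\kappa$ be the inverse Fourier transform of $\Psi a_\kappa$, defined for real $\kappa$ as a limit from $\Im\kappa>0$, and put
\[
t_m(\kappa)=K_\kappa^\Psi(m)\qquad(m\in\Z^3).
\]
This is the idea of the filtered coupled dipoles of Piller and Martin \cite{PM}, with a smooth cutoff in place of their sharp one. Both matrices are block Toeplitz and can be applied by FFT at the same cost.

Let $F(\tau)=\sum_mt_m(0)e^{im\cdot\tau}$, $\tau\in Q=[-\pi,\pi]^3$, be the static symbol, and let $\cC=[\Lambda_-,\Lambda_+]$ be the closed convex hull of its eigenvalues. For the classical DDA it is proved in \cite[\S2.2, \S3.5]{CDN} that $F-a_0$ is analytic in $Q$ and vanishes at $0$, that $\cC\supset[-\frac13,\frac23]$, and that the static scheme is stable exactly for $\lambda\notin\cC$. According to the computations reported there, for real $\epsilon$ this means $0.0944\ldots<\epsilon<11.78\ldots$; we do not use these numerical values. For the filtered DDA we have $F=\Psi a_0$ and $\cC=[-\frac13,\frac23]$, so that every $\epsilon>0$ is allowed.

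\subsection{Main results}

Let $\cT$ be the space of tangential $L^2$ fields on the unit sphere. A density $g\in\cT$ defines the incident wave
\[
Zg(x)=\frac{k^{3/2}}{4\pi}\int_{\Sph}g(\theta)e^{ik\theta\cdot x}d\theta .
\]
Denote by $r$ the restriction to $\Omega$, and by $r_h$ the sampling operator with values in $\ell^2(\omega)$, where each grid point has weight $h^3$. The exact and the computed scattering matrices are
\[
S=\Id-2i\,(rZ)^*(\lambda-A)^{-1}rZ,\qquad S_h=\Id-2i\,(r_hZ)^*(\lambda-A_h)^{-1}r_hZ .
\]
The integral kernel of $\frac{2\pi}{ik}(S-\Id)$ is the scattering amplitude $\mathsf f(\theta',\theta)$. In the same way, $S_h$ corresponds to the amplitude $\mathsf f_h$ radiated by the dipoles. With the trace norm $\|\cdot\|_1$, we define
\[
e(k,h)=\frac{\pi}{k^2}\|S_h-S\|_1,\qquad \cE(X,h)=\frac1X\int_X^{2X}e(k,h)\,dk .
\]
Averaging over $k$ amounts to averaging over the size of the particle. The quantity $e$ is an area. It bounds the error in the orientation-averaged extinction cross section $\pi k^{-2}\Re\operatorname{tr}(\Id-S)$. Since $S$ and $S_h$ are contractions (Remark~\ref{R:unitary}), it also bounds the mean square error $\frac1{8\pi}\iint|\mathsf f_h-\mathsf f|^2\,d\theta\,d\theta'$ of the amplitude. It should be compared with the geometric cross section of $\Omega$, which does not depend on $k$.

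\begin{theorem}\label{T:main}
Let $\lambda\notin\cC$. There are $c,C,s>0$, depending only on $\Omega$, $\epsilon$ and $M$ or $\Psi$, such that for all $X\ge1$ and all grids with $Xh\le c$, the system \eqref{E:DDA} is uniquely solvable for all but finitely many $k\in[X,2X]$, and the following estimates hold.
\begin{enumerate}
\item[(i)] For the classical DDA and real $\epsilon$: \quad $\cE(X,h)\le C\,(Xh+X^3h^2)$.
\item[(ii)] For the filtered DDA and $\epsilon>0$: \quad $\cE(X,h)\le C\,Xh$.
\item[(iii)] For both schemes and $\Im\epsilon>0$: \quad $\cE(X,h)\le C\,(Xh)^s$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:lower}
Let $\Omega$ be the unit ball, and consider the classical DDA with any $M$ and any real $\lambda\notin\cC$. There are $c,C>0$ such that
\[
\cE(X,h)\ge c\,X^3h^2\qquad\text{whenever}\quad CX^{-2}\le h\le cX^{-3/2}.
\]
\end{theorem}

Thus, for a given accuracy, $O(X^{9/2})$ classical dipoles suffice for a transparent particle of any Lipschitz shape. No mesh condition $X^\alpha h\le c$ with $\alpha<\frac32$ guarantees an arbitrarily prescribed accuracy. With absorption or with filtering, $O(X^3)$ dipoles suffice. The filter also removes the restriction on positive permittivities found in \cite{CDN}.

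\begin{remark}
These are statements about averages, and they allow large errors near individual narrow resonances. The lower bound concerns amplitudes, and cross sections may converge faster. We make no claim for real $\lambda\in\cC$, and we have not optimized the exponent $s$.
\end{remark}

\subsection{Outline of the paper}

In Section~\ref{S:discrete} we split both operators into a coercive part and a band-limited part, in the spirit of the frequency splitting of \cite{MS}. This turns the two problems into equations $(-\Delta-k^2+k^2V)w=0$ with non-local potentials $V$ and $V_h$. We then show that, on average over frequency and incidence, $|w(x)|^2$ is bounded at every point. This is a variant of spectral averaging, as used for random operators \cite{CH}, and it takes the place of a stability estimate.

In Section~\ref{S:cons} we write $V_h-V$ as a dispersion error of order $h^2$ in the volume plus an error of order $h$ near the boundary. The regularity needed for this comes from Savar\'e's method of one-sided translations \cite{Sa}, which we apply both to the integral operator and on the lattice.

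Theorem~\ref{T:main} is deduced in Section~\ref{S:error}. In Section~\ref{S:ball} we study the example of the ball and prove Theorem~\ref{T:lower}.

\subsection{Notation and scaling}

The norm of $L^2$ or of weighted $\ell^2$ is $\|\cdot\|$. The inner product $\langle\cdot,\cdot\rangle$ is linear in the first argument, and $(f,f')=\langle f,\overline{f'}\rangle$ is the bilinear pairing. We write $m(D)$ for the Fourier multiplier with symbol $m$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

For $g\in\cT$ let $\check g(\theta)=\overline{g(-\theta)}$, so that $\overline{Zg}=Z\check g$. We identify an operator $T$ on $\cT$ with the bilinear form $\langle Tg,\check g'\rangle$. Summing over singular vectors, one sees that for a compact form $\mathfrak t$ and Hilbert--Schmidt operators $F_i,F_i'$,
\begin{equation}\label{E:trace}
|\mathfrak t(g,g')|\le\sum_i\|F_ig\|\,\|F_i'g'\|\quad\Longrightarrow\quad\|\mathfrak t\|_1\le\sum_i\|F_i\|_2\|F'_i\|_2 .
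\end{equation}

The dilation $x\mapsto Xx$ leaves $S$ and $S_h$ unchanged and replaces $\Omega,h,k$ by $X\Omega,Xh,k/X$. \emph{From now on, $\Omega,h,k$ denote these scaled quantities.} Thus $h\le h_0$ is small, and $\cE$ is comparable to $X^{-2}\int_1^2\|S_h-S\|_1dk$. The bounds to be proved in Theorem~\ref{T:main} become
\begin{equation}\label{E:scaled}
\int_1^2\|S_h-S\|_1\,dk\ \lesssim\ \text{(i) } hX^2+h^2X^3,\qquad \text{(ii) } hX^2,\qquad\text{(iii) } h^sX^2 .
\end{equation}
Constants in $\lesssim$ and $O(\cdot)$ do not depend on $X\ge1$, $h$, $x_0$ or $k$.

Let $d(x)=\dist(x,\Gamma)$ and $\Gamma_h=\{d\le h\}$. We use the weights
\[
\varrho_\Gamma=(1+d)^{-2},\qquad \varrho_\Omega=(1+\dist(\cdot,\Omega))^{-2},
\]
and the norms $N_\Gamma(f)=\|\varrho_\Gamma f\|$ and $N_\Omega(f)=\|\varrho_\Omega f\|$. The Lipschitz property enters through three standard facts, which hold uniformly in $X\geq1$.
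\begin{enumerate}
\item[(G1)] There are finitely many fixed open cones $\mathcal K_j$ and real functions $\phi_j\in C_0^\infty$ with $\sum\phi_j=1$ on $\overline\Omega$ and $\int(1+|\zeta|^2)|\hat\phi_j(\zeta)|\,d\zeta\lesssim1$, such that $(\Omega\cap\supp\phi_j)+\eta\subset\Omega$ for $\eta\in\mathcal K_j$, $|\eta|\le c$.
\item[(G2)] There are finitely many fixed vectors $\nu_j$ such that each $x\in\Gamma_h$ satisfies $x+h\nu_j\in\Omega\setminus\Gamma_h$ and $x-h\nu_j\notin\Omega\cup\Gamma_h$ for some $j$.
\item[(G3)] $\int\varrho_\Gamma^2\lesssim X^2$ and $\int\varrho_\Omega^2\lesssim X^3$.
\end{enumerate}

\section{The discrete system}\label{S:discrete}

\subsection{Toeplitz structure}

\begin{lemma}\label{L:symbol}
For $|\kappa|<\frac12$, $\Im\kappa>0$, both schemes satisfy
\[
\sum_{m\in\Z^3}t_m(\kappa)e^{im\cdot\tau}=a_\kappa(\tau)+R(\tau,\kappa)\qquad(\tau\in Q),
\]
and this is a smooth periodic function. The matrix $R$ is smooth in $\tau\in Q$, holomorphic in $|\kappa|<\frac12$, even in each of $\tau$ and $\kappa$, symmetric, and real for real $\kappa$. Moreover $R(\cdot,0)=F-a_0$ and $R=O(|\tau|^2+|\kappa|^2)$. For the filtered scheme, $R=0$ for $|\tau|\le1$.
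\end{lemma}

\begin{proof}
By Poisson's formula, the numbers $K^\Psi_\kappa(m)$ have the Fourier series $\Psi a_\kappa$ on $Q$. This settles the filtered scheme, with $R=(\Psi-1)a_\kappa$.

The kernel $K_\kappa-K_\kappa^\Psi$ has the Fourier transform $(1-\Psi)a_\kappa$. This is a smooth symbol of order zero, even and holomorphic in $\kappa$ and real for real $\kappa$. Away from the origin, $K_\kappa-K^\Psi_\kappa$ is therefore rapidly decreasing and has the same properties in $\kappa$. The mean of $a_\kappa$ over the sphere $|\tau|=\rho$ is $-\frac23\kappa^2(\rho^2-\kappa^2)^{-1}\Id$, and $\int_0^\infty(\rho^2-\kappa^2)^{-1}d\rho=i\pi/(2\kappa)$. Hence
\[
K^\Psi_\kappa(0)=-\frac{i\kappa^3}{6\pi}\Id-\frac{\kappa^2}{3\pi^2}\int_0^\infty\Big(\Psi(\rho)+\kappa^2\,\frac{\Psi(\rho)-1}{\rho^2-\kappa^2}\Big)d\rho\ \Id .
\]
The odd term is the one present in the classical $t_0$. So for the classical scheme the differences $t_m(\kappa)-K^\Psi_\kappa(m)$, $m\in\Z^3$, are rapidly decreasing, even and holomorphic in $\kappa$, and real for real $\kappa$. Adding their Fourier series to $(\Psi-1)a_\kappa$ gives $R$. The same computation at $\kappa=0$ gives $R(\cdot,0)=F-a_0$. In particular $R(0,0)=0$, and evenness yields the quadratic bound.
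\end{proof}

\begin{remark}\label{R:unitary}
The proof shows that, for both schemes, $t_m$ is holomorphic in $|\kappa|<\frac12$, and that for $\kappa>0$ and all $m$
\[
\Im t_m(\kappa)=-\frac{\kappa^3}{16\pi^2}\int_\Sph(\Id-\theta\theta^\top)e^{i\kappa\theta\cdot m}d\theta .
\]
Thus $\Im A_h=-(r_hZ)(r_hZ)^*$, just as $\Im A=-(rZ)(rZ)^*$. It follows that $\|S_hg\|^2=\|g\|^2-4\Im\lambda\,\|(\lambda-A_h)^{-1}r_hZg\|^2$, and likewise for $S$.
\end{remark}

\subsection{A splitting of the symbols}

Let $L\geq 8$ be large, and choose $\psi\in C_0^\infty(0,\infty)$ with $0\le\psi\le1$, $\psi=1$ on $[1/L,L]$ and $\supp\psi\subset[1/(2L),2L]$. Assume $2Lh\le1$. With $\Pi=\xi\xi^\top/|\xi|^2$, define
\[
p=\psi(|\xi|)(\Id-\Pi),\qquad
b=\lambda-a_k-\frac{k^2p^2}{|\xi|^2-k^2}=\lambda+\frac13-\Pi+\frac{(1-\psi^2)k^2}{|\xi|^2-k^2}(\Id-\Pi).
\]
For $\frac14\le|k|\le4$, the symbol $b$ is smooth on $\R^3$. Let
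\[
b_h(\xi)=b(\xi)-R(h\xi,hk)\qquad(\xi\in Q/h).
\]
By Lemma~\ref{L:symbol}, $b_h$ extends to a smooth $2\pi/h$-periodic function. Hence $b_h(D)$ is a convolution over the lattice $h\Z^3$. It acts both on grid functions and on functions on $\R^3$, and it commutes with sampling.

Let $B$ be the compression of $b(D)$ to $L^2(\Omega)$, and $B_h$ that of $b_h(D)$ to $\ell^2(\omega)$. Put
\[
P=r\,p(D),\qquad P_h=r_h\,p(D),\qquad G=\text{convolution with }\Phi_k .
\]
Sampling on the whole grid is isometric on functions with spectrum in $Q/h$. So $\|P_h\|\le1$, and $P_hP_h^*$ is the compression of the lattice convolution with symbol $p^2$. The adjoints $P^*$ and $P_h^*$ take values in the Schwartz space. Comparing symbols for $\Im k>0$ and passing to the limit for real $k$, we get
\begin{equation}\label{E:split}
\lambda-A=B+k^2PGP^*,\qquad \lambda-A_h=B_h+k^2P_hGP_h^* .
\end{equation}

\begin{lemma}\label{L:coercive}
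Let $\lambda\notin\cC$, $\Im\lambda\geq0$. One can choose $L$, $h_0$ and $\beta\in(0,1]$ such that the following holds for $h\le h_0$ and $k\in\cD=\{\frac12\le\Re k\le3,\ 0\le\Im k\le\beta\}$.
\begin{enumerate}
\item[(a)] The inverses of $b,b_h,B,B_h$ are uniformly bounded. For real $k$, the matrices $\lambda-b$ and $\lambda-b_h$ are real symmetric with eigenvalues within distance $\frac12$ of $\cC$. If $\lambda$ is also real, then $b$ and $b_h$ are uniformly definite.
\item[(b)] The operator $V=P^*B^{-1}P$ on $L^2(\R^3)$ satisfies
\[
\Im\langle k^2(\Id-V)w,w\rangle\ge c\,\Im k\,\|w\|^2 ,
\]
and so does $V_h=P_h^*B_h^{-1}P_h$.
\end{enumerate}
The choice can be made uniformly for real $\lambda$ near a given real value.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $L$. Put $\gamma=L^{-2}+L^2h^2$ and
\[
\alpha=\Pi-\tfrac13\Id+(1-\psi^2)\mathbf 1_{\{|\xi|<1\}}(\Id-\Pi).
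\]
On $Q/h$, let $\alpha_h=\alpha$ for $|\xi|\le2L$ and $\alpha_h=F(h\xi)$ elsewhere. These symbols do not depend on $k$, and the eigenvalues of $\alpha$, $\alpha+p^2$, $\alpha_h$ and $\alpha_h+p^2$ lie in $\cC$. For $\frac14\le|k|\le4$ we have
\[
b=\lambda-\alpha+O(\gamma),\qquad b_h=\lambda-\alpha_h+O(\gamma).
\]
For small $\gamma$, the numerical ranges stay away from $0$, which gives (a). By Cauchy's estimate, $\partial_kb$ and $\partial_kb_h$ are $O(\gamma)$ on $\cD$. The proof of (b) is the same for $V$ and $V_h$.

Let $\lambda$ be real, and first let $k$ be real too. If $\lambda<\Lambda_-$, then $B<0$ and $V\le0$. If $\lambda>\Lambda_+$, then $B\ge PP^*+c_1$ with $c_1>0$, hence $V\le(1+c_1)^{-1}$. In both cases $\Id-V\ge c_2>0$. For $k=k_1+ik_2\in\cD$ we have $V(k)=V(k_1)+O(\gamma k_2)$. The form in (b) is therefore at least $(2k_1c_2-C\gamma)k_2\|w\|^2$, which suffices for small $\gamma$.

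Let $\Im\lambda>0$, and put $y=B^{-1}Pw$. Then $\langle Vw,w\rangle=\langle y,By\rangle$, so
\[
-\Im\langle Vw,w\rangle\ge\tfrac12\Im\lambda\,\|y\|^2,\qquad|\langle Vw,w\rangle|\le C\|y\|^2 .
\]
For small $\beta$ this implies $\Im\langle k^2Vw,w\rangle\le0$, and (b) follows.
\end{proof}

From now on $L$ is fixed. We call a function \emph{band-limited} if it is bounded and its spectrum lies in $\{|\xi|\le2L\}$.

\subsection{Reduction to band-limited fields}

For $k$ in the interior of $\cD$, Lemma~\ref{L:coercive}(b) shows that $H=-\Delta-k^2+k^2V$ is an isomorphism from $H^2(\R^3)$ to $L^2(\R^3)$, with
\begin{equation}\label{E:H}
\|H^{-1}\|\lesssim1/\Im k,\qquad \Im\langle H^{-1}\varphi,\varphi\rangle\ge0 .
\end{equation}
Thus $HG=\Id+k^2P^*B^{-1}PG$ is invertible. By \eqref{E:split}, so is $\lambda-A$, and
\begin{equation}\label{E:Hinv}
H^{-1}=G-k^2GP^*(\lambda-A)^{-1}PG .
\end{equation}
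The same holds for $V_h$ and $A_h$. The operators $A$ and $A_h$ are holomorphic in $k$ in a neighborhood of $\cD$, and their values at different $k$ differ by compact operators. By the analytic Fredholm theorem, $\lambda-A$ and $\lambda-A_h$ are invertible for all but finitely many $k\in[1,2]$. This proves the solvability assertion of Theorem~\ref{T:main}. We omit the exceptional values from now on.

For $k\in[1,2]$ we have $p(D)Zg=Zg$. Define
\[
u[g]=(\lambda-A)^{-1}PZg,\qquad w[g]=Zg-k^2GP^*u[g],
\]
and define $u_h[g]$ and $w_h[g]$ in the same way from $A_h$ and $P_h$. The fields $w$ and $w_h$ are band-limited. By \eqref{E:split},
\begin{equation}\label{E:w}
Bu[g]=Pw[g],\qquad w[g]=Zg-k^2GVw[g],
\end{equation}
and likewise with the index $h$. We have $S=\Id-2i\fs$ and $S_h=\Id-2i\fs_h$ with
\[
\fs(g,g')=(Vw[g],Zg')=(Zg,Vw[g']),\qquad \fs_h(g,g')=(V_hw_h[g],Zg').
\]
Here we used that all the operators are symmetric for the bilinear pairing. Write $w_h=w_h[g]$ and $w'=w[g']$. By \eqref{E:w},
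\begin{align*}
(V_hw_h,w')&=\fs_h(g,g')-k^2(V_hw_h,GVw'),\\
(w_h,Vw')&=\fs(g,g')-k^2(GV_hw_h,Vw').
\end{align*}
Subtraction gives the two-potential formula
\begin{equation}\label{E:two}
(\fs_h-\fs)(g,g')=\big((V_h-V)w_h[g],w[g']\big).
\end{equation}
It remains valid when the two potentials belong to different values of $\lambda$.

\subsection{The density of states}

The next estimate holds whether or not the particle traps light.

\begin{proposition}\label{P:dos}
Let $(g_j)$ be an orthonormal basis of $\cT$. Then
\[
\sup_{x\in\R^3}\int_1^2\sum_j\big(|w[g_j](x)|^2+|w_h[g_j](x)|^2\big)\,dk\lesssim1 .
\]
Consequently, for $W=w[\cdot]$ and for $W=w_h[\cdot]$,
\begin{equation}\label{E:dos}
\int_1^2\|\varrho_\Gamma W\|_2^2\,dk\lesssim X^2,\qquad\int_1^2\|\varrho_\Omega W\|_2^2\,dk\lesssim X^3 .
\end{equation}
\end{proposition}

\begin{proof}
The proofs for $w$ and $w_h$ are identical. Let $\varphi$ be a Schwartz function, and let $m(k)=\langle H^{-1}\varphi,\varphi\rangle$. By \eqref{E:H}, $\Im m$ is a non-negative harmonic function in the interior of $\cD$. By \eqref{E:Hinv}, it is continuous up to the non-exceptional points of $[1,2]$. The Poisson kernel of the rectangle $\cD$ at $k_*=\frac32+\frac i2\beta$ is bounded below on $[1,2]$. Hence
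\begin{equation}\label{E:poisson}
\int_1^2\Im m(k)\,dk\lesssim\Im m(k_*)\lesssim\|\varphi\|^2 .
\end{equation}

Now let $k$ be real, and let $G^*$ be the convolution with $\overline{\Phi_k}$. Put
\[
v=\big((\lambda-A)^*\big)^{-1}PG^*\varphi,\qquad y=\varphi-k^2P^*v .
\]
Then $y$ is a Schwartz function, $\langle w[g],\varphi\rangle=\langle Zg,y\rangle$, and $PG^*y=B^*v$ by \eqref{E:split}. From \eqref{E:Hinv} we get
\[
m(k)=\langle\varphi,G^*y\rangle=\langle Gy,y\rangle+k^2\langle Bv,v\rangle .
\]
Since $\Im B=\Im\lambda\ge0$ for real $k$, it follows that
\[
\Im m(k)\ge\frac k{16\pi^2}\int_\Sph|\hat y(k\theta)|^2d\theta\ge k^{-2}\|Z^*y\|^2=k^{-2}\sum_j|\langle w[g_j],\varphi\rangle|^2 .
\]
Choose a real Schwartz function $\varphi_0$ with $\hat\varphi_0=1$ on $\{|\xi|\le2L\}$, and take $\varphi=\varphi_0(x-\cdot)e_i$ with a coordinate vector $e_i$. Then $\langle w[g_j],\varphi\rangle$ is the $i$th component of $w[g_j](x)$, and \eqref{E:poisson} gives the first claim. The second follows from (G3).
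\end{proof}

\section{The consistency error}\label{S:cons}

In this section $\lambda\notin\cC$ is real and $k\in[1,2]$. We compare the forms
\[
\fa(f,f')=(B^{-1}rf,rf'),\qquad\fa_h(f,f')=(B_h^{-1}r_hf,r_hf').
\]
Functions on $\Omega$ or $\omega$ are extended by zero. For a grid function $v$, let $Jv$ be the function equal to $v_m$ on the cube $x_m+[-\frac h2,\frac h2)^3$. Let $I_hf$ be the function equal to $f(x_m)$ on this cube, for all $m\in\Z^3$. The Sobolev inequality on each cube gives
\begin{equation}\label{E:interp}
\|I_hf-f\|\lesssim h\|f\|_{H^2}.
\end{equation}

\subsection{Translations}

Let $\delta_\eta u=u-u(\cdot-\eta)$ and
\[
|u|_h^2=\int\min(1,h^2|\xi|^2)\,|\hat u(\xi)|^2d\xi .
\]
This seminorm is equivalent to $\sup_{|\eta|\le h}\|\delta_\eta u\|$. For $u=Jv$ it is enough to take the three vectors $\eta=he_i$. From (G2) we obtain
\begin{equation}\label{E:layer}
\|u\|_{L^2(\Gamma_h)}\lesssim|u|_h\qquad\text{if $u$ vanishes on $\Omega\setminus\Gamma_h$ or on $\R^3\setminus(\Omega\cup\Gamma_h)$.}
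\end{equation}

\begin{lemma}\label{L:transl}
For $f\in H^2(\R^3)$, we have $|B^{-1}rf|_h+|JB_h^{-1}r_hf|_h\lesssim h^{1/2}\|f\|_{H^2}$.
\end{lemma}

\begin{proof}
We treat both cases at once. In the discrete case, read $b_h$ for $b$, work on the grid, and take $\eta\in h\Z^3$. Let $u$ be the solution in question, so that $\|u\|\lesssim\|f\|_{H^2}$. Let $\phi=\phi_j$ and $\eta\in\mathcal K_j$ be as in (G1), with $|\eta|\lesssim h$. Put $u_1=\phi u$ and $\delta=\delta_\eta$.

The function $\delta u_1$ vanishes outside $\Omega$, and in $\Omega$ we have $b(D)u_1=\phi f+[b(D),\phi]u$. The operator $b(D)$ is selfadjoint, definite and translation invariant, and $\delta^*\delta=\delta+\delta^*$. Therefore
\begin{align*}
\|\delta u_1\|^2&\lesssim|\langle b(D)\delta u_1,\delta u_1\rangle|=2|\Re\langle b(D)u_1,\delta u_1\rangle|\\
&\le2\big(\|\delta^*(\phi f)\|+\|\delta^*[b(D),\phi]u\|\big)\|u_1\| .
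\end{align*}
We have $\|\delta^*(\phi f)\|\lesssim h\|f\|_{H^2}$, where in the discrete case we use \eqref{E:interp}.

To estimate the commutator, let $\rho(\xi)=|\xi|$ in the continuous case and $\rho(\xi)=\dist(\xi,\frac{2\pi}h\Z^3)$ in the discrete case. In both cases $|1-e^{i\eta\cdot\xi}|\lesssim h\rho(\xi)$ and $|\nabla b(\xi)|\lesssim1/\rho(\xi)$. We claim that
\[
|1-e^{i\eta\cdot\xi}|\,|b(\xi)-b(\xi-\zeta)|\lesssim h|\zeta|\qquad(\xi,\zeta\in\R^3).
\]
For $\rho(\xi)\ge2|\zeta|$ this follows from the mean value theorem, and otherwise from the boundedness of $b$. Writing $\phi$ as a superposition of exponentials, we conclude that
\[
\|\delta^*[b(D),\phi]\|\lesssim h\int|\zeta||\hat\phi(\zeta)|\,d\zeta\lesssim h .
\]
Thus $\|\delta_\eta(\phi_ju)\|^2\lesssim h\|f\|^2_{H^2}$ for these $\eta$.

Fix $\nu\in\Z^3$ such that the closed unit ball around $\nu$ lies in $\mathcal K_j$. Any $\eta$ with $|\eta|\le h$ is the difference of $h\nu+\eta$ and $h\nu$, both of which lie in $\mathcal K_j$. So the estimate extends to all such $\eta$, and summing over $j$ completes the proof.
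\end{proof}

\subsection{A global estimate}

\begin{lemma}\label{L:global}
For $f,f'\in H^2(\R^3)$, we have $|(\fa_h-\fa)(f,f')|\lesssim h\|f\|_{H^2}\|f'\|_{H^2}$.
\end{lemma}

\begin{proof}
Assume that both norms equal $1$. Put
\[
v=JB_h^{-1}r_hf,\qquad u=B^{-1}rf',\qquad z_h=b_h(D)v-I_hf,\qquad z=b(D)u-f' .
\]
By Lemma~\ref{L:transl} and \eqref{E:interp}, the seminorm $|\cdot|_h$ of each of these four functions is $O(h^{1/2})$. Using \eqref{E:interp} again,
\begin{align*}
(\fa_h-\fa)(f,f')&=(v,I_hf')-(f,u)=(v,f')-(I_hf,u)+O(h)\\
&=\big((b-b_h)(D)v,u\big)-(v,z)+(z_h,u)+O(h).
\end{align*}
Lemma~\ref{L:symbol} gives $|b-b_h|\lesssim\min(1,h^2|\xi|^2)+h^2$, so the first term is $O(h)$. The function $z$ vanishes in $\Omega$, and $u$ vanishes outside $\Omega$. The function $z_h$ vanishes on the cubes centered in $\Omega$, and $v$ vanishes on the other cubes. Hence the products $v\cdot z$ and $z_h\cdot u$ are supported in $\Gamma_h$, and \eqref{E:layer} applies to all four factors. The remaining two terms are therefore $O(h)$ as well.
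\end{proof}

\subsection{Volume and boundary errors}

To localize Lemma~\ref{L:global}, we use real cutoff functions $0\le\chi,\tilde\chi\le1$ with uniformly bounded derivatives. The function $\chi$ is supported in $\Omega$ and equals $1$ where $\dist(x,\R^3\setminus\Omega)\ge1$. The function $\tilde\chi$ equals $1$ on $\Omega$ and vanishes where $\dist(x,\Omega)\ge1$.

\begin{lemma}\label{L:weights}
Let $m$ be a symbol all of whose derivatives are bounded. The constants below are bounded in terms of finitely many of these derivatives.
\begin{enumerate}
\item[(a)] $m(D)$ is bounded in the norms $N_\Gamma$ and $N_\Omega$. For band-limited $f$, both norms of $\partial^\alpha f$ are bounded by those of $f$.
\item[(b)] If $f$ vanishes where $\dist(x,\R^3\setminus\Omega)>1$, then $\|\varrho_\Gamma^{-1}m(D)f\|_{L^2(\supp\tilde\chi)}\lesssim N_\Gamma(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
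Let $\varrho_*$ equal $\varrho_\Gamma^{-1}$ in $\Omega$ and $\varrho_\Gamma$ outside. Each of the weights $\varrho_\Gamma,\varrho_\Omega,\varrho_*$ satisfies $\varrho(x)\le\varrho(y)(1+|x-y|)^4$. Integration by parts shows that $m(D)$, cut off to unit cubes centered at $i,j\in\Z^3$, has norm $\lesssim(1+|i-j|)^{-8}$. By Schur's test, $m(D)$ is bounded for all three weights. This gives (a), because on band-limited functions $\partial^\alpha$ acts as a multiplier with compactly supported symbol. For (b), observe that $\varrho_*\approx\varrho_\Gamma$ on $\supp f$ and $\varrho_*\approx\varrho_\Gamma^{-1}$ on $\supp\tilde\chi$.
\end{proof}

\begin{proposition}\label{P:cons}
Let $f,f'$ be band-limited, $y=b^{-1}(D)f$ and $y_h=b_h^{-1}(D)f$. Then
\begin{equation}\label{E:cons}
(\fa_h-\fa)(f,f')=\int_\Omega(y_h-y)\cdot f'\,dx+O\big(h\,N_\Gamma(f)N_\Gamma(f')\big).
\end{equation}
The integral is $O(h^2N_\Omega(f)N_\Omega(f'))$, and it vanishes for the filtered scheme. Moreover,
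\begin{equation}\label{E:bulk}
\|B^{-1}rf-y\|_{L^2(\Omega)}\lesssim N_\Gamma(f).
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{L:symbol}, the symbol $(b_h-b)/(1+|\xi|^2)$ and all its derivatives are $O(h^2)$. Hence Lemma~\ref{L:weights}(a) shows that $y_h-y$ is bounded by $h^2$ times $f$ in both weighted norms. This gives the bound on the integral. For the filtered scheme, $b_h=b$ on $\{|\xi|\le2L\}$, so $y_h=y$.

Normalize $N_\Gamma(f)=N_\Gamma(f')=1$, and put
\[
f^\Gamma=\tilde\chi\,b(D)\big((1-\chi)y\big),\qquad f_h^\Gamma=\tilde\chi\,b_h(D)\big((1-\chi)y_h\big).
\]
Primes denote the same objects for $f'$. Lemma~\ref{L:weights} yields, for every $\alpha$,
\begin{equation}\label{E:fGamma}
\|\varrho_\Gamma^{-1}\partial^\alpha f^\Gamma\|\lesssim1,\qquad\|\varrho_\Gamma^{-1}\partial^\alpha(f_h^\Gamma-f^\Gamma)\|\lesssim h^2 .
\end{equation}
Since $\chi$ is supported in $\Omega$, we have the exact decompositions
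\[
rf=B\,r(\chi y)+rf^\Gamma,\qquad r_hf=B_h\,r_h(\chi y_h)+r_hf_h^\Gamma .
\]
The first one implies \eqref{E:bulk}. Denoting by $(\cdot,\cdot)_h$ the bilinear pairing on the whole grid and using symmetry, we obtain
\begin{align*}
\fa(f,f')&=(\chi y,f')+(f^\Gamma,\chi y')+\fa(f^\Gamma,f'^\Gamma),\\
\fa_h(f,f')&=(\chi y_h,f')_h+(f_h^\Gamma,\chi y_h')_h+\fa_h(f_h^\Gamma,f_h'^\Gamma).
\end{align*}
The third terms differ by $O(h)$, by Lemma~\ref{L:global} and \eqref{E:fGamma}. The second terms differ by $O(h)$, by \eqref{E:fGamma} and the quadrature estimate
\begin{equation}\label{E:quad}
\Big|h^3\sum_m\phi(x_m)-\int\phi\Big|\lesssim h\sum_{|\alpha|\le4}\|\partial^\alpha\phi\|_{L^1}.
\end{equation}

For the first terms, let $\chi^\flat$ be the convolution of $\mathbf 1_\Omega$ with a fixed Schwartz function of integral $1$ and spectrum in the unit ball. The function $\chi^\flat\,y_h\cdot f'$ is a Schwartz function with spectrum in $\{|\xi|\le4L+1\}$. For small $h$, its grid sum equals its integral by Poisson's formula. The difference $\chi-\chi^\flat$ and all its derivatives are $O(\varrho_\Gamma^2)$. So \eqref{E:quad} gives $(\chi y_h,f')_h=(\chi y_h,f')+O(h)$. Finally, replacing $\chi$ by $\mathbf 1_\Omega$ in $(\chi(y_h-y),f')$ costs $O(h^2)$.
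\end{proof}

\section{Error estimates}\label{S:error}

We now prove \eqref{E:scaled}, and with it Theorem~\ref{T:main}.

\subsection{Transparent particles}

Let $\lambda$ be real. For band-limited $w,w'$ we have $((V_h-V)w,w')=(\fa_h-\fa)(p(D)w,p(D)w')$. Proposition~\ref{P:cons} therefore gives
\begin{equation}\label{E:VV}
\big|\big((V_h-V)w,w'\big)\big|\lesssim h\,N_\Gamma(w)N_\Gamma(w')+h^2N_\Omega(w)N_\Omega(w'),
\end{equation}
and the second term is absent for the filtered scheme. We insert this into \eqref{E:two}, apply \eqref{E:trace}, and integrate over $k$ using the Cauchy--Schwarz inequality and \eqref{E:dos}. The result is $hX^2+h^2X^3$ for the classical scheme and $hX^2$ for the filtered one. This proves (i) and (ii).

\subsection{Absorbing particles}

Let $\Im\lambda>0$ and $k\in[1,2]$. We need two further estimates.

\begin{lemma}\label{L:holder}
There is $s>0$ such that $|(\fa_h-\fa)(f,f')|\lesssim h^s\|f\|_{H^2}\|f'\|_{H^2}$.
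\end{lemma}

\begin{proof}
Keep $L,k,h,f,f'$ fixed, with both norms equal to $1$, and replace $\lambda$ by a variable $\zeta$ in the definition of $b$ and $b_h$. By Lemma~\ref{L:coercive}(a), $(\fa_h-\fa)(f,f')$ is holomorphic and uniformly bounded for $\dist(\zeta,\cC)>1$. On the interval $I=[\Lambda_++2,\Lambda_++3]$ it is $O(h)$, because the proofs of Lemmas~\ref{L:transl} and \ref{L:global} use $\lambda$ only through the boundedness and definiteness of the symbols.

The proof of Lemma~\ref{L:coercive} shows moreover that, for small enough $\gamma$, the eigenvalues of $\lambda-b$ and $\lambda-b_h$ are real and lie in $[\Lambda_--\frac12,\Lambda_++\frac12]$. So the function is in fact holomorphic and uniformly bounded on compact subsets of the complement of this interval. Choose a smoothly bounded domain with compact closure in this complement, containing $\lambda$ and having $I$ as part of its boundary. The two-constants theorem \cite[\S4.3]{Ra} gives the claim, with $s$ the harmonic measure of $I$ at $\lambda$.
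\end{proof}

\begin{lemma}\label{L:absorb}
For $w=w[g]$ and for $w=w_h[g]$, we have $N_\Omega(p(D)w)\lesssim N_\Gamma(w)$.
\end{lemma}

\begin{proof}
We omit the index $h$ and write $u=u[g]$. By \eqref{E:w}, $(\Delta+k^2)w=k^2P^*u$ and $Bu=Pw$. Hence
\[
\Im\lambda\,\|u\|^2=\Im\langle Pw,u\rangle=k^{-2}\Im\langle\tilde\chi w,(\Delta+k^2)w\rangle+\Im\langle P((1-\tilde\chi)w),u\rangle .
\]
After integration by parts, the first term on the right contains the factor $\nabla\tilde\chi$, so it is $O(N_\Gamma(w)^2)$. The second is $O(N_\Gamma(w)\|u\|)$, by Lemma~\ref{L:weights}(b) and, in the discrete case, \eqref{E:interp}. Thus $\|Pw\|\lesssim\|u\|\lesssim N_\Gamma(w)$.

Let $f=p(D)w$. Then $N_\Omega(f)\lesssim\|\chi f\|+N_\Gamma(w)$. In the continuous case, $\|\chi f\|\le\|Pw\|$. In the discrete case, \eqref{E:interp} gives $\|\chi f\|\le\|P_hw\|+ChN_\Omega(f)$, and the last term is absorbed for small $h$.
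\end{proof}

Apply Lemma~\ref{L:holder} to $\tilde\chi\,p(D)w_h[g]$ and $\tilde\chi\,p(D)w[g']$. With \eqref{E:two} and Lemma~\ref{L:absorb}, this gives
\[
|(\fs_h-\fs)(g,g')|\lesssim h^sN_\Gamma(w_h[g])\,N_\Gamma(w[g']).
\]
Now \eqref{E:trace} and \eqref{E:dos} yield (iii). The proof of Theorem~\ref{T:main} is complete. \qed

\section{Example. The ball}\label{S:ball}

Here $\Omega$ is the ball of radius $X$ centered at $0$, the scheme is the classical one, and $\lambda\notin\cC$ is real. Then $\epsilon>0$, and we put $n=\sqrt\epsilon$.

\subsection{The dispersion error}

Let $R_2$ be the quadratic Taylor polynomial of $R$ at $(0,0)$. By evenness, $R_2(\tau,\kappa)=R_2(\tau,0)+\kappa^2M'$ with a constant matrix $M'$, and $R-R_2$ vanishes to fourth order. Define
\[
\Theta(\theta)=(\Id-\theta\theta^\top)\,R_2(n\theta,1)\,(\Id-\theta\theta^\top)\qquad(\theta\in\Sph).
\]
The following lemma is a rigorous version of the anisotropy of the lattice dispersion relation found numerically in \cite{DG}.

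\begin{lemma}\label{L:aniso}
For no choice of $M$ does $\Theta$ vanish identically.
\end{lemma}

\begin{proof}
The vector $e=(1,1,0)/\sqrt2$ is orthogonal to $\theta_1=(0,0,1)$ and to $\theta_2=(1,-1,0)/\sqrt2$. Thus
\[
e\cdot\big(\Theta(\theta_2)-\Theta(\theta_1)\big)e=n^2\gamma_0,\qquad\gamma_0=e\cdot\big(R_2(\theta_2,0)-R_2(\theta_1,0)\big)e .
\]
We show that $\gamma_0>0$. With $q(m)=(|m|^2\Id-3mm^\top)/(4\pi)$, the integral representation of \cite[\S2.3]{CDN} reads
\[
R(\tau,0)=\frac{4}{3\sqrt\pi}\int_0^\infty t^{3/2}\Big(\sum_{m\in\Z^3}-\int_{\R^3}dm\Big)q(m)e^{-t|m|^2}e^{im\cdot\tau}\,dt .
\]
We may differentiate twice at $\tau=0$ under the integral sign, since the differentiated integrand is exponentially small as $t\to0$, by Poisson's formula, and is $O(t^{-2})$ as $t\to\infty$. To obtain $\gamma_0$ we must replace $q(m)e^{im\cdot\tau}$ by
\[
-\tfrac12\big((m\cdot\theta_2)^2-(m\cdot\theta_1)^2\big)\,e\cdot q(m)e .
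\]
The mean of this polynomial over the symmetries of the cube is $\frac5{32\pi}Y_4(m)$, where
\[
Y_4(m)=m_1^4+m_2^4+m_3^4-\tfrac35|m|^4
\]
is harmonic. The integral over $\R^3$ therefore vanishes, and $\gamma_0$ is a positive multiple of
\[
\int_0^\infty t^{3/2}\vartheta(t)\,dt,\qquad\vartheta(t)=\sum_{m\in\Z^3}Y_4(m)e^{-t|m|^2}.
\]
Poisson's formula gives $\vartheta(t)=(\pi/t)^{11/2}\vartheta(\pi^2/t)$, so it suffices to show that $\vartheta(t)>0$ for $t\ge\pi$. We have $Y_4\ge-\frac4{15}|m|^4$. For $j\ge2$, there are at most $2(2\sqrt j+1)^2\le15j$ points with $|m|^2=j$. Hence for $t\ge\pi$
\[
e^t\vartheta(t)\ge\frac{12}5-4\sum_{j\ge2}j^3e^{-\pi(j-1)}>2.4-1.7>0 .\qedhere
\]
\end{proof}

\subsection{The exact solution}

Let $\cT_1\subset\cT_2$ be the subspaces of $\cT$ spanned by the vector spherical harmonics of degree $\ell\le\ell_0$ and $\ell\le\ell_0+4$, where $\ell_0=\min(1,n)X/8$. For large $X$, their dimensions are comparable to $X^2$. They describe waves that meet the sphere well away from grazing incidence. Put
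\[
Yg(x)=\int_\Sph g(\theta)e^{ink\theta\cdot x}d\theta .
\]
By Mie's solution \cite[Chap.~4]{BH}, $u[g]=YUg$ in $\Omega$, where $U$ is diagonal in the basis of vector spherical harmonics. Its entries are
\begin{equation}\label{E:mie}
\frac{in(1-n^2)k^{3/2}}{4\pi\,d_\ell},\qquad d_\ell=\beta_1\hat\jmath_\ell(nkX)\hat h_\ell'(kX)-\beta_2\hat\jmath_\ell'(nkX)\hat h_\ell(kX).
\end{equation}
Here $(\beta_1,\beta_2)$ is $(1,n)$ or $(n,1)$, according to the polarization, and $\hat\jmath_\ell(z)=zj_\ell(z)$, $\hat h_\ell(z)=zh^{(1)}_\ell(z)$.

\begin{lemma}\label{L:mie}
Let $X$ be large, $k\in[1,2]$ and $g\in\cT_2$. Then $U$ and $U^{-1}$ are uniformly bounded on $\cT_2$, and $\|Yg\|^2_{L^2(\Omega)}\approx X\|g\|^2$. For real $\lambda'$ near $\lambda$, the corresponding solution $u'[g]$ satisfies
\[
\|u'[g]-u[g]\|\lesssim X^{3/2}|\lambda'-\lambda|\,\|g\| .
\]
\end{lemma}

\begin{proof}
The functions $\hat\jmath_\ell$ and $\hat h_\ell$ solve $y''+\sigma y=0$ with $\sigma=1-\ell(\ell+1)/z^2$. For $z\ge2\ell$, the coefficient $\sigma$ increases and lies in $[\frac12,1]$. So $\sigma|y|^2+|y'|^2$ increases, while $|y|^2+|y'|^2/\sigma$ decreases, and both tend to the same limit. Hence $|y|^2+|y'|^2\approx1$ for $z\geq2\ell$, uniformly in $\ell$.

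It follows that $d_\ell=O(1)$ and $\partial_nd_\ell=O(X)$. From the Wronskian relation $\Im(\hat h_\ell'\overline{\hat h_\ell})=1$ we get
\[
\Im\big(d_\ell\overline{\hat h_\ell(kX)}\big)=\beta_1\hat\jmath_\ell(nkX),\qquad\Im\big(d_\ell\overline{\hat h'_\ell(kX)}\big)=\beta_2\hat\jmath'_\ell(nkX),
\]
so $|d_\ell|\gtrsim1$. This bounds $U$ and $U^{-1}$, and it gives $\partial_nU=O(X)$ on $\cT_2$.

The upper bound $\|Yg\|^2_{L^2(\Omega)}\lesssim X\|g\|^2$ holds for all $L^2$ densities \cite{AH}. It also gives $\|\partial_nYg\|_{L^2(\Omega)}\lesssim X^{3/2}\|g\|$, and the last assertion follows.

For the lower bound, note that $Y$ maps the basis elements to fields that are orthogonal in $L^2(\Omega)$. On the sphere $|x|=\rho$, the tangential part of such a field is, up to a unimodular factor, $4\pi\hat\jmath_\ell(nk\rho)/(nk\rho)$ or $4\pi\hat\jmath_\ell'(nk\rho)/(nk\rho)$ times the basis element. By the differential equation and the bound above, both $\hat\jmath_\ell^{\,2}$ and $\hat\jmath_\ell'^{\,2}$ have integral $\gtrsim1$ over each unit interval in $z\ge2\ell$. Integration over $X/2<\rho<X$ completes the proof.
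\end{proof}

\subsection{Proof of Theorem~\ref{T:lower}}

Put $\mu=h^2X$. In the scaled variables we must show that $\int_1^2\|\fs_h-\fs\|_1dk\gtrsim h^2X^3$ when $hX$ is large and $\mu$ is small. Since $hX\ge1$, we have $h\le\mu$ and $X\ge1/\mu$.

We restrict all forms to $g\in\cT_2$ and $g'\in\cT_1$, which can only decrease the trace norm. We write $\cO(t)$ for a form whose trace norm has integral $\lesssim t$ over $k\in[1,2]$. Such bounds are obtained from \eqref{E:trace} and \eqref{E:dos}.

Multiplication by $\Theta$ maps $\cT_1$ into $\cT_2$. Indeed, the tangential projection commutes with rotations, and the matrix-valued polynomials of degree at most $2$ contain only representations of the rotation group of degree at most $4$. Thus
\[
g''=k^2U^{-1}\Theta Ug'
\]
defines a uniformly bounded map from $\cT_1$ to $\cT_2$.

\smallskip\noindent\emph{Step 1. The volume term.}
Let $f=p(D)w_h[g]$, $f'=p(D)w[g']$, $y=b^{-1}(D)f$ and $y'=b^{-1}(D)f'$. Let $p_1=\psi_1(|\xi|)(\Id-\Pi)$, where $\psi_1\in C_0^\infty(0,\infty)$ equals $1$ on $\supp\psi\cup[n,2n]$. Then $p_1$ commutes with $b$ and acts as the identity on $f$ and $f'$. On compact sets we have
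\[
b_h^{-1}-b^{-1}=h^2b^{-1}R_2(\xi,k)\,b^{-1}+O(h^4),
\]
together with all derivatives.

In an integral $\int_\Omega m(D)f_1\cdot f_2$, moving an even multiplier to the other factor as its transpose costs $O(N_\Gamma(f_1)N_\Gamma(f_2))$. This follows from Lemma~\ref{L:weights}(b), because only the interactions between $\Omega$ and its complement contribute. With $m_2=p_1R_2(\cdot,k)\,p_1$, formulas \eqref{E:two} and \eqref{E:cons} therefore give
\[
(\fs_h-\fs)(g,g')=h^2\int_\Omega y\cdot m_2(D)y'\,dx+\cO(hX^2+h^4X^3).
\]
Put $u^\sharp[g]=B^{-1}Pw_h[g]\in L^2(\Omega)$. By \eqref{E:bulk} and \eqref{E:w},
\[
\|y-u^\sharp[g]\|_{L^2(\Omega)}\lesssim N_\Gamma(w_h[g]),\qquad N_\Omega(y'-YUg')\lesssim N_\Gamma(w[g'])+N_\Gamma(YUg').
\]
Since $\sum_j|Yg_j(x)|^2=8\pi$ for an orthonormal basis of $\cT$, we have $\|\varrho_\Gamma YU|_{\cT_1}\|_2\lesssim X$. Also $m_2(D)YUg'=k^2Y\Theta Ug'$, which equals $u[g'']$ in $\Omega$. Hence
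\begin{equation}\label{E:step1}
(\fs_h-\fs)(g,g')=h^2\big(u^\sharp[g],u[g'']\big)+\cO(hX^2+h^4X^3+h^2X^{5/2}).
\end{equation}

\smallskip\noindent\emph{Step 2. Replacing $u^\sharp$ by $u$.}
A resolvent estimate is not available, so we compare with a neighboring permittivity. Let $\lambda'=\lambda+\sqrt\mu/X$, and denote by $\fs',V',u',w'$ the objects of the exact problem for $\lambda'$. The bounds \eqref{E:dos} hold uniformly for $w'$. The resolvent identity and \eqref{E:w} give
\begin{align*}
(\fs-\fs')(g,g'')&=(\lambda'-\lambda)\big(u[g],u'[g'']\big),\\
\big((V-V')w_h[g],w'[g'']\big)&=(\lambda'-\lambda)\big(u^\sharp[g],u'[g'']\big).
\end{align*}
Now apply \eqref{E:two} to both $\fs_h-\fs$ and $\fs_h-\fs'$. Subtracting, we find
\[
(\lambda'-\lambda)\big(u^\sharp[g]-u[g],u'[g'']\big)=\big((V_h-V)w_h[g],\,w[g'']-w'[g'']\big).
\]
By \eqref{E:VV}, the right hand side is $\cO(hX^2+h^2X^3)=\cO(\mu X^2)$. Thus
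\[
\big(u^\sharp[g]-u[g],u'[g'']\big)=\cO(\sqrt\mu\,X^3).
\]
By Lemma~\ref{L:mie} and $\dim\cT_1\lesssim X^2$, the map $g'\mapsto u'[g'']-u[g'']$ has Hilbert--Schmidt norm $\lesssim\sqrt\mu\,X^{3/2}$. Moreover $\|u^\sharp[g]-u[g]\|\lesssim N_\Omega(w_h[g])+N_\Omega(w[g])$. So we may replace $u'$ by $u$:
\begin{equation}\label{E:step2}
\big(u^\sharp[g],u[g'']\big)=\big(u[g],u[g'']\big)+\cO(\sqrt\mu\,X^3).
\end{equation}

\smallskip\noindent\emph{Step 3. The main term.}
We have $(u[g],u[g''])=k^2\int_\Omega YUg\cdot Y\Theta Ug'$. Since $\overline{Yg}=Y\check g$, Lemma~\ref{L:mie} shows that all singular values of the form $\int_\Omega YUg\cdot Yg_1$ on $\cT_2\times\cT_2$ are $\gtrsim X$. The trace norm of the main term is therefore at least a constant times
\[
X\,\|\Theta|_{\cT_1}\|_1\ \gtrsim\ X\,\|\Theta|_{\cT_1}\|_2^2=X\,\frac{\dim\cT_1}{8\pi}\int_\Sph\operatorname{tr}\Theta(\theta)^2\,d\theta\ \gtrsim\ X^3 .
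\]
The equality holds because, by invariance under the orthogonal group, an orthonormal basis of $\cT_1$ satisfies $\sum_jg_j(\theta)g_j(\theta)^*=\frac{\dim\cT_1}{8\pi}(\Id-\theta\theta^\top)$. The last inequality is Lemma~\ref{L:aniso}.

Combining this with \eqref{E:step1} and \eqref{E:step2}, and using $h^2+X^{-1/2}\lesssim\sqrt\mu$, we arrive at
\[
\int_1^2\|\fs_h-\fs\|_1\,dk\ \ge\ h^2X^3\Big(c-\frac C{hX}-C\sqrt\mu\Big).
\]
In the original variables, $hX$ is $X^2h$ and $\mu$ is $X^3h^2$. This proves the theorem. \qed

\begin{remark}
The lower bound was obtained on subspaces of dimension $O(X^2)$. By the Cauchy--Schwarz inequality it is therefore also visible in the mean square error of the amplitude. In the original variables, and under the assumptions of Theorem~\ref{T:lower}, the average over $k\in[X,2X]$ of $\iint|\mathsf f_h-\mathsf f|^2\,d\theta\,d\theta'$ is at least $c\,(X^3h^2)^2$.
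\end{remark}

\end{document}
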